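# Fair abstraction is complete: branching bisimilarity for all guarded processes with time-outs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reghem and van Glabbeek axiomatised rooted branching reactive bisimilarity for processes without infinite sequences of hidden actions and time-outs, and left the removal of this restriction open. We remove it. Our calculus is complete for all guarded processes, finite-state or not, with unrestricted abstraction and arbitrary divergence. The same method extends the classical completeness theorems for rooted branching bisimilarity and observation congruence from finite-state processes to all guarded processes. We also show that deciding reactive bisimilarity on finite transition systems is coNP-complete.

## 1. Introduction

### Previous results

Known completeness theorems for bisimilarities that abstract from hidden actions come with one of two restrictions.

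*Finitely many states.* Observation congruence was axiomatised for finite-state processes by Bergstra and Klop [7] and Milner [6], and rooted branching bisimilarity by van Glabbeek [8]. In ACP the corresponding theorem uses Vaandrager's cluster fair abstraction rule [9, 10]. The standard method first eliminates hidden cycles and then uses uniqueness of solutions.

*No infinite unobservable paths.* With infinite recursive specifications, strong bisimilarity and strong reactive bisimilarity are axiomatised for all guarded processes [3, 4, 5]. For branching reactive bisimilarity the best result is [1, Theorem 32]. It covers only *strongly guarded* processes, which have no reachable infinite path of hidden actions τ and time-outs t. The variant in [2] excludes divergence as well.

The authors of [1] call their restriction "rather severe" and pose its relaxation as further work. They point out that it prevents an algebraic verification of Peterson's protocol.

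### New results

We use the language $\mathrm{CCSP}^\theta_t$ of [1, 3], with visible actions $A$. *Guarded* has the liberal meaning of [3]: every prefix, including τ and t, is a guard, and abstraction may occur anywhere. Up to strong bisimilarity, guarded processes denote exactly the finitely branching transition systems.

In Theorems A and B we assume that $A$ is infinite, or contains two actions that the given processes never perform. Adding unused actions does not change any of the equivalences.

**Theorem A.** Two guarded processes are rooted branching reactive bisimilar if and only if they are provably equal in the calculus of Section 3. For finite-state processes over a finite alphabet, the derivation can be taken finite.

**Theorem B.** Variants of this calculus are complete on all guarded processes for

1. rooted concrete branching reactive bisimilarity [2];
2. rooted branching bisimilarity, in the language without time-outs;
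3. observation congruence, in the language without time-outs.

To my knowledge, parts 2 and 3 are the first such theorems to allow both infinitely many states and arbitrary divergence.

**Theorem C.** On finite transition systems, strong, concrete branching and branching reactive bisimilarity are coNP-complete, as are the rooted versions. They are decidable in time $2^{|A|}\cdot\mathrm{poly}$. Under the Strong Exponential Time Hypothesis, the base 2 cannot be lowered.

Thus no polynomial-time encoding can replace Pohlmann's exponential reduction to ordinary bisimilarity [16], unless P = NP.

### Method

A cycle of time-outs can be unobservable in one environment and observable in another. Such a cycle cannot be eliminated. Section 7 exhibits a four-state process without τ-divergence, none of whose linear specifications has a unique solution.

We therefore keep all cycles and rewrite a process as a two-level recursion. The outer level is guarded by visible actions, one of which is fresh and hidden afterwards. Once equivalent outer variables are identified, the inner level falls apart into clusters, to which fair abstraction applies.

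Guarding hidden steps by a fresh action is an ACP technique [11]. Lemma 3 is a form of the functorial implication of iteration theories [13], and is related to the canonical solutions of [14, 15].

As in [1, 3, 4], derivations about infinite-state processes use infinite specifications and rules with infinitely many premises. As in [9], the cluster rules are schemes with reachability side conditions.

## 2. Preliminaries

Let $a$ range over $A$ and $\alpha$ over $A\cup\{\tau,t\}$. The language has $0$, prefixing, $+$, parallel composition, abstraction $\tau_I$, renaming, environment operators, and recursion $\langle x|S\rangle$ for countable systems $S=\{x=S_x\}$. We write $\tau_d$ for $\tau_{\{d\}}$. All sums are finite and may be empty.

A system is *linear* if each $S_x$ is a sum of terms $\alpha.y$. It is *well-guarded* if it contains no $\tau_I$ and, possibly after substituting right-hand sides for variables, each occurrence of one of its variables lies under a visible prefix.

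Let $I(P)$ be the set of initial actions of $P$ other than t. A process $P$ is *stable* if $\tau\notin I(P)$. It *idles in* $X\subseteq A$ if $I(P)\cap(X\cup\{\tau\})=\emptyset$. We use two environment operators.

- If $P$ idles in $X$, then $\theta_X(P)$ has the transitions of $P$. Otherwise it has a step $\xrightarrow{\tau}\theta_X(P')$ for each $P\xrightarrow{\tau}P'$, and a step $\xrightarrow{a}P'$ for each $P\xrightarrow{a}P'$ with $a\in X$.
- $\psi_X(P)$ has the non-t transitions of $P$. If $P$ idles in $X$, it also has a step $\xrightarrow{t}\theta_X(P')$ for each $P\xrightarrow{t}P'$.

Write $\equiv$ for strong bisimilarity, with t treated as an ordinary action. Note that $\theta_X\theta_X(P)\equiv\theta_X(P)$. Write $\Rightarrow$ for $(\xrightarrow{\tau})^*$. The notation $\xrightarrow{(\alpha)}$ means an α-step, which may be omitted if α is τ or t.

**Definition [1].** A *branching reactive bisimulation* is a symmetric set $R$ of pairs $(P,Q)$ and triples $(P,X,Q)$ satisfying the following clauses.

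If $R(P,Q)$, then:

- **1a.** If $P\xrightarrow{\alpha}P'$ with $\alpha\ne t$, then $Q\Rightarrow Q_1\xrightarrow{(\alpha)}Q_2$ with $R(P,Q_1)$ and $R(P',Q_2)$.
- **1b.** $R(P,X,Q)$ for all $X\subseteq A$.

If $R(P,X,Q)$, then:

- **2a.** If $P\xrightarrow{\tau}P'$, then $Q\Rightarrow Q_1\xrightarrow{(\tau)}Q_2$ with $R(P,X,Q_1)$ and $R(P',X,Q_2)$.
- **2b.** If $P\xrightarrow{a}P'$ with $a\in X$, then $Q\Rightarrow Q_1\xrightarrow{a}Q_2$ with $R(P,X,Q_1)$ and $R(P',Q_2)$.
- **2c.** If $P$ idles in $X$, then $Q\Rightarrow Q_0$ with $R(P,Q_0)$.
- **2d.** If $P$ idles in $X$ and $P\xrightarrow{t}P'$, then for some $n\ge1$ there is a path
$$Q=Q_0\Rightarrow Q_1\xrightarrow{t}Q_2\Rightarrow\cdots\Rightarrow Q_{2n-1}\xrightarrow{(t)}Q_{2n}$$
such that $R(P',X,Q_{2n})$ and, for all $i<n$, $R(P,X,Q_{2i})$ holds and $Q_{2i+1}$ idles in $X$.
- **2e.** If $P$ is stable, then $Q\Rightarrow Q_0$ for some stable $Q_0$.

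Write $\approx$ and $\approx_X$ for the pairs and triples of the largest such $R$. We use the following facts from [1].

**(F1)** The relations $\approx$ and $\approx_X$ are equivalences. If the ends of a τ-path are equivalent, so are all its states [1, Lemma 3 and its proof, Proposition 4].

**(F2)** $P\approx_XQ$ iff $\theta_X(P)\approx\theta_X(Q)$. Rooted branching reactive bisimilarity $P\cong Q$ holds iff the following conditions and their symmetric versions hold [1, Proposition 15]:

- each $P\xrightarrow{\alpha}P'$ with $\alpha\neq t$ is matched by some $Q\xrightarrow{\alpha}Q'$ with $P'\approx Q'$;
- if $P$ idles in $X$, each $P\xrightarrow{t}P'$ is matched by some $Q\xrightarrow{t}Q'$ with $P'\approx_XQ'$.

**(F3)** The relation $\cong$ contains $\equiv$ and is a congruence for all operators and for recursion. The laws (B), (Bt), (L) and the rules (RSP), (RAA) of Section 3 are sound [1, Theorem 18, Propositions 21 and 23].

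The definition gives three further facts directly.

**(F4)** Let $s$ be stable, let $\sim$ be $\approx$ or $\approx_X$, and let $s\sim q\Rightarrow q'$. Then $s\sim q'$, and $q'$ has a τ-path to a stable state.

**(F5)** If $s$ idles in $X$, $q$ is stable and $s\approx_Xq$, then $s\approx q$.

**(F6)** Stable $\approx$-equivalent states have the same visible steps, up to $\approx$ on their targets.

Call $q$ *$X$-silent* if no $q'$ with $q\Rightarrow q'$ has a step labelled in $X$. For a $\approx$-class $C$, call $q$ *$C$-bound* if every $q'$ with $q\Rightarrow q'$ has a τ-path to a stable state, and every stable such $q'$ lies in $C$. Both properties are preserved by τ-steps.

**Lemma 1.** Let $s$ idle in $X$, and let $C$ be its $\approx$-class.

1. $q\approx_Xs$ iff $q$ is $C$-bound and $X$-silent.
2. If $p\approx_Xq$ and $p$ is $C$-bound, then so is $q$.

*Proof.* (1) The forward direction follows from (F4), (F5) and clause 2b.

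Conversely, add $(q',X,s)$ and $(s,X,q')$ to the largest bisimulation for all $q'$ with $q\Rightarrow q'$. A τ-step of $q'$ is matched by $s$ staying put, and $q'$ has no step in $X$. If $q'$ is stable, it was already related to $s$. The state $s$ has no step in $X\cup\{\tau\}$. For clauses 2c–2e from the side of $s$, first move from $q'$ to a stable $q''\in C$, and then use $q''\approx s$.

(2) Let $q\Rightarrow q'$. By 2a, $p\Rightarrow p'\approx_Xq'$ for some $p'$. Choose $p'\Rightarrow p''$ with $p''\in C$ stable. Again by 2a, $q'\Rightarrow q''\approx_Xp''$, so $q''$ is $C$-bound by (1). Hence $q'$ reaches a stable state. If $q'$ is itself stable, then $q'=q''\in C$. ∎

Being $C$-bound does not depend on $X$. This will let us choose one decomposition of a process that serves all environments.

## 3. The calculus

Judgements $\vdash P=Q$ are between guarded processes. Provable equality is an equivalence and is preserved by the operators. We write
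$$P\doteq Q\quad\text{for}\quad\vdash\tau.P=\tau.Q .$$

### Known principles

**(S)** $P=Q$ whenever $P\equiv Q$.

This abbreviates a derivation in the strong calculus of [3], which provides head normal forms and unique solutions of guarded systems. Indeed, take a variable $x_{pq}$ for each pair $p\equiv q$ of reachable states, with equation $x_{pq}=\sum\alpha.x_{p'q'}$ summed over matching steps. By head normal forms, both projections solve this system, so they are equal. The strong calculus is kept as a separate layer because its unique-solution rule is unsound for $\cong$.

**Laws.**
$$\begin{aligned}
&\text{(B)}&&\alpha.(\tau.(x+y)+x)=\alpha.(x+y)\\
&\text{(Bt)}&&\alpha.\big(t.(x+\textstyle\sum_i t.y_i)+x\big)=\alpha.(x+\textstyle\sum_i t.y_i)\\
&\text{(L)}&&\tau.x+t.y=\tau.x
\end{aligned}$$
We call the special case $\alpha.\tau.y=\alpha.y$ of (B) the law (T).

**(Rec)** $\langle x|S\rangle=\langle x|S'\rangle$, provided each equation $S_y=S'_y$ follows in equational logic from the laws above and the semilattice laws for $+$ and $0$.

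**(RSP)** If $S$ is well-guarded and $\vdash\rho(y)=S_y[\rho]$ for all $y$, then $\rho(x)=\langle x|S\rangle$.

**(RAA)** If $\vdash\psi_X(P)=\psi_X(Q)$ for all $X\subseteq A$, then $P=Q$.

By (T), $P\doteq Q$ implies $\vdash\alpha.P=\alpha.Q$ for every α.

### Hidden clusters

A *hidden cluster* is a system $S$ of equations
$$x=E_x+\sum_{y\in\mathrm{out}(x)}\tau.y .$$
Each $E_x$ is a sum of closed terms $\alpha.P$ with $\alpha\ne t$, called *exits*. Every right-hand side must have a τ-summand, which may be an exit.

**(Cτ)** Suppose that from every variable one can reach, along the edges $\mathrm{out}$, an occurrence of every exit of $S$. Then $\langle x|S\rangle\doteq\langle x'|S\rangle$ for all $x,x'$.

This is cluster fair abstraction [9], restricted to unstable states as in [12]. We do not require the cluster to be finite or strongly connected.

### Waiting clusters

A *waiting cluster* is a system $S$ with variables $W\uplus U$ and equations
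$$w=V+E_w+\sum_{x\in\mathrm{out}(w)}t.x\quad(w\in W),\qquad\quad u=V_u+\sum_{x\in\mathrm{out}(u)}\tau.x\quad(u\in U).$$
Here $V$ and $V_u$ are sums of closed terms $a.P$, and $V$ is the same for all $w$. Each $E_w$ is a sum of closed terms $t.P$. Every $u\in U$ must have a τ-path to $W$.

For $X$ disjoint from $I(V)$, draw an edge from $w$ to $w'\in W$ if some $X$-silent $x\in\mathrm{out}(w)$ satisfies $x\Rightarrow w'$. Let $\leadsto_X$ be reachability along zero or more such edges. This relation can be read off the equations.

Let $S^0$ be $S$ with each equation for $w\in W$ replaced by $w=\tau.0$. Put
$$x^0=\langle x|S^0\rangle,\qquad L_w=\sum_{x\in\mathrm{out}(w)\cup\{w\}}t.x^0 .$$
Thus $E_w$ lists the time-outs that leave the cluster, and $L_w$ records what can be observed during a passage inside it. Abbreviate the judgement $\vdash\psi_X(P+Q)=\psi_X(Q)$ by $P\le_XQ$.

**(Ct)** Suppose that for all $w,w'\in W$ and all $X$ disjoint from $I(V)$ there is a finite set $J\subseteq\{j:w'\leadsto_Xj\}$ with
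$$E_w\le_X\sum_{j\in J}E_j\qquad\text{and}\qquad L_w\le_X\sum_{j\in J}L_j .$$
Then $\langle w|S\rangle\doteq\langle w'|S\rangle$ for all $w,w'\in W$.

**Example.** Consider
$$\begin{aligned}w_1&=t.u_1+t.(a.0+t.b.0),&u_1&=a.0+\tau.w_2,\\ w_2&=t.u_2+t.(a.0+t.c.0),&u_2&=a.0+\tau.w_1.\end{aligned}$$
If $a\notin X$, the cycle is silent and we take $J=W$. If $a\in X$, the cycle is observable, but $\psi_X$ turns both exits into $t.a.0$, so $J=\{w'\}$ suffices. Hence $w_1\doteq w_2$.

## 4. Soundness

**Proposition 2.** If $\vdash P=Q$, then $P\cong Q$.

*Proof.* By (F3), only the cluster rules need proof. Since $P\approx Q$ implies $\tau.P\cong\tau.Q$, it suffices to show that the variables concerned are $\approx$-equivalent. We identify each variable $x$ with $\langle x|S\rangle$.

*(Cτ).* Take the identity relation together with all pairs of cluster variables, and the corresponding triples for all $X$. An internal τ-step is matched by staying put. An exit is matched by moving to an occurrence of the same exit. No variable is stable, so 2c–2e are vacuous.

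*(Ct).* Call $X$ *admissible* if it is disjoint from $I(V)$. Extend the largest bisimulation to a set $R$ by adding

- all $(w,w')$ and $(w,X,w')$ with $w,w'\in W$;
- all $(x,X,y)$ with $x,y\in W\cup U$, $X$ admissible and $x^0\approx_Xy^0$.

Members of $W$ are stable and have the same visible steps. This settles the new pairs, and the new triples with inadmissible $X$. It remains to treat $(x,X,y)$ with $X$ admissible and $x^0\approx_Xy^0$.

For 2a and 2b, match the corresponding step of $x^0$ from $y^0$, and read the matching path in $S$. The only step of that path that may be missing in $S$ is a final step $w^0\xrightarrow{\tau}0$. It can be omitted, because $w^0\approx_X0$.

For 2c and 2e, a stable $x$ lies in $W$, and $y\Rightarrow w'$ for some $w'\in W$.

For 2d, let $x=w\in W$ and $w\xrightarrow{t}Z$. Choose $y\Rightarrow w'\in W$, and let $J$ be the set given by the premise for $w,w',X$. By validity of the premises, (F2), and $\theta_X\theta_X(P)\equiv\theta_X(P)$, there is a $j\in J$ for which one of the following holds:

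- $t.Z$ is a summand of $E_w$, and $E_j$ has a summand $t.Z'$ with $Z\approx_XZ'$;
- $Z\in\mathrm{out}(w)$, and some $Z'\in\mathrm{out}(j)\cup\{j\}$ has $Z^0\approx_XZ'^0$.

In both cases $j\xrightarrow{(t)}Z'$ and $R(Z,X,Z')$. Since $w'\leadsto_Xj$, there is a path
$$y\Rightarrow w'\xrightarrow{t}x_1\Rightarrow w_1\xrightarrow{t}\cdots\Rightarrow j\xrightarrow{(t)}Z'$$
in which all $w_i$ lie in $W$ and all $x_i$ are $X$-silent. Members of $W$ idle in $X$. Lemma 1(1), applied with $s=0$, gives $x_i^0\approx_X0\approx_Xw^0$, and hence $R(w,X,x_i)$. So this path satisfies 2d. ∎

## 5. Completeness

Fix two actions $d,e$ that the processes under consideration never perform. If $A$ is infinite, this loses no generality. Rename the processes by an injection $A\to A\setminus\{d,e\}$, prove the renamed equation, and apply the inverse renaming and (S).

By (S), we may assume that the given processes are defined by linear systems. Let $G$ be their set of reachable states. It is countable and finitely branching.

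### 5.1 Identifying variables

Let $T$ be a well-guarded system with no other free variables, and let $\sim$ be an equivalence on its variables. Choose a representative $\hat x$ of the class of each $x$. Form $\hat T$ by keeping the equations of the representatives and replacing every variable by its representative. Put $\rho(x)=\langle\hat x|\hat T\rangle$, and call ρ the *quotient substitution*. It is constant on classes.

**Lemma 3.** If $\vdash T_x[\rho]=T_y[\rho]$ whenever $x\sim y$, then $\vdash\langle x|T\rangle=\langle y|T\rangle$ whenever $x\sim y$.

*Proof.* We have $\rho(x)\equiv T_{\hat x}[\rho]$, so $\vdash\rho(x)=T_x[\rho]$ for all $x$. Rule (RSP) gives $\vdash\rho(x)=\langle x|T\rangle$. ∎

### 5.2 Hidden steps

**Lemma 4.** Let $(\sim,B)$ be either $(\approx,A)$ or $(\approx_X,X)$. Let $G'\subseteq G$ be closed under τ-steps. Let $Y_s$ (for $s\in G$) and $N_s$ (for stable $s\in G'$) be guarded processes that never perform $e$. Assume that $s\approx r$ implies $Y_s\equiv Y_r$, and that $s\sim r$ implies $N_s\equiv N_r$.

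Define a system $M$ by
$$g_s=E_s+\sum_{s\xrightarrow{\tau}s'}\tau.g_{s'}\qquad(s\in G'),$$
where $E_s$ consists of the summands $a.Y_{s'}$ for $s\xrightarrow{a}s'$ with $a\in B$, together with $\tau.N_s$ if $s$ is stable. Then $s\sim r$ implies $\langle g_s|M\rangle\doteq\langle g_r|M\rangle$.

*Proof.* By (S), we may take the $Y_s$ and $N_s$ to be given by linear systems, and to be identical terms whenever they are strongly bisimilar. Define an inner system $K$ and an outer system $T$:
$$K:\quad g_s=E_s+\sum_{s\xrightarrow{\tau}s'\not\sim s}\tau.e.o_{s'}+\sum_{s\xrightarrow{\tau}s'\sim s}\tau.g_{s'},\qquad\qquad T:\quad o_s=\tau.\langle g_s|K\rangle .$$
The system $T$ is well-guarded, because each of its variables occurs under $e$. Let ρ be its quotient substitution for $\sim$.

Fix a $\sim$-class $C$ of $G'$. The equations of $K[\rho]$ for $s\in C$ form a hidden cluster. Each has a τ-summand, coming from a τ-step of $s$ or from $\tau.N_s$. For $s,r\in C$, we check that $g_r$ reaches each exit of $g_s$.

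- *Exit $a.Y_{s'}$.* Clause 1a or 2b gives $r\Rightarrow r_1\xrightarrow{a}r'$ with $r_1\in C$ and $r'\approx s'$. So $g_{r_1}$ has the same exit.
- *Exit $\tau.e.\rho(o_{s'})$.* Clause 1a or 2a gives $r\Rightarrow r_1\xrightarrow{(\tau)}r'$ with $r_1\in C$ and $r'\sim s'$. As $s'\notin C$, the last step is present, and $g_{r_1}$ has the same exit.
- *Exit $\tau.N_s$.* By (F4), $r\Rightarrow r_1$ for some stable $r_1\in C$. Again $g_{r_1}$ has the same exit.

In each case the path from $r$ to $r_1$ stays in $C$, by (F1). Rule (Cτ) therefore gives $\vdash T_{o_s}[\rho]=T_{o_r}[\rho]$, and Lemma 3 gives $\vdash\langle o_s|T\rangle=\langle o_r|T\rangle$.

Now apply $\tau_e$. We have $\tau_e\langle o_s|T\rangle\equiv\tau.\langle g_s|M'\rangle$, where $M'$ is $M$ with some summands $\tau.g_{s'}$ replaced by $\tau.\tau.\tau.g_{s'}$. By (T) and (Rec), $\vdash\langle g_s|M'\rangle=\langle g_s|M\rangle$. The same holds for $r$. ∎

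### 5.3 Time-outs

**Proposition 5.** If $P\approx Q$, then $P\doteq Q$.

*Proof.* **Step 1: a two-level recursion.** Write $[s]$ for the $\approx$-class of $s$. We use outer variables $y_s,z_s$ and inner variables $h_s,w_s$. Put
$$V_s=\sum_{s\xrightarrow{a}s'}a.y_{s'},\qquad
D_s=\sum_{\substack{s\xrightarrow{t}s'\\ s'\text{ is }[s]\text{-bound}}}t.w_{s'}\;+\sum_{\substack{s\xrightarrow{t}s'\\ s'\text{ is not }[s]\text{-bound}}}t.h_{s'} .$$
The inner system $K$ is
$$\begin{array}{lll}
s\text{ unstable:}&h_s=V_s+\sum_{s\xrightarrow{\tau}s'}\tau.h_{s'},&w_s=V_s+\sum_{s\xrightarrow{\tau}s'}\tau.w_{s'},\\[4pt]
s\text{ stable:}&h_s=V_s+\tau.(V_s+t.d.z_s),&w_s=V_s+D_s .
\end{array}$$
The outer system $T$ is
$$y_s=\tau.\langle h_s|K\rangle\quad(s\in G),\qquad z_s=\tau.\langle w_s|K\rangle\quad(s\in G\text{ stable}).$$
Every $y$ occurs under a visible action and every $z$ under $d$, so $T$ is well-guarded.

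Identify $y_s$ with $y_r$, and $z_s$ with $z_r$, whenever $s\approx r$. Let ρ be the quotient substitution, and put
$$\bar h_s=\langle h_s|K\rangle[\rho],\qquad\bar w_s=\langle w_s|K\rangle[\rho],\qquad\bar V_s=V_s[\rho].$$
For stable $s$, put $O_s=\bar V_s+t.d.\rho(z_s)$. None of these processes performs $e$. In all uses of Lemma 4 below, $Y_s=\rho(y_s)$.

**Step 2: the $h$-equations.** If $s\approx r$ are stable, then $\bar V_s$ and $\bar V_r$ have the same summands by (F6), so $O_s\equiv O_r$. Lemma 4 with $(\approx,A)$, $G'=G$ and $N_s=O_s$ gives
$$s\approx r\ \implies\ \bar h_s\doteq\bar h_r.\tag{1}$$

Next, if $s\approx_Xr$ are stable, then $\theta_X(O_s)\equiv\theta_X(O_r)$. If either state idles in $X$, this follows from (F5). Otherwise $\theta_X(O_s)$ is strongly bisimilar to the sum of the $a.\rho(y_{s'})$ over all $s\xrightarrow{a}s'$ with $a\in X$. By 2b, $r$ yields the same summands.

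Every $\bar h_s$ is unstable. Hence $\theta_X(\bar h_s)$ is strongly bisimilar to the process $\langle g_s|M\rangle$ of Lemma 4 for $(\approx_X,X)$, $G'=G$ and $N_s=\theta_X(O_s)$. Therefore
$$s\approx_Xr\ \implies\ \theta_X(\bar h_s)\doteq\theta_X(\bar h_r).\tag{2}$$

**Step 3: the $w$-equations.** We prove
$$s\approx r\text{ stable}\ \implies\ \bar w_s\doteq\bar w_r.\tag{3}$$

Fix a $\approx$-class $C$ containing a stable state of $G$. Take the equations of $K[\rho]$ for the variables $w_p$ with $p$ $C$-bound, and replace each $h_q$ in them by the closed term $\bar h_q$. This gives a waiting cluster $S_C$:

- $W$ is indexed by the stable states in $C\cap G$;
- $U$ is indexed by the unstable $C$-bound states of $G$;
- $V$ is the common sum $\bar V_s$ of the stable states.

Moreover $\bar w_p\equiv\langle w_p|S_C\rangle$.

Let $X$ be disjoint from $I(V)$, so that the stable states of $C$ idle in $X$. Apply Lemma 4 with $(\approx_X,X)$, with $G'$ the $C$-bound states of $G$, and with $N_p=0$. Its process $\langle g_p|M\rangle$ is strongly bisimilar to $\theta_X(w_p^0)$. So for $C$-bound $p$ and $q$,
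$$p\approx_Xq\ \implies\ \theta_X(w_p^0)\doteq\theta_X(w_q^0).\tag{4}$$

We now derive the premises of (Ct) for $w_s,w_r\in W$. For each step $s\xrightarrow{t}s'$, clause 2d gives a path
$$r=r_0\Rightarrow r_1\xrightarrow{t}r_2\Rightarrow\cdots\Rightarrow r_{2n-1}\xrightarrow{(t)}r'$$
with $s'\approx_Xr'$ and, for $i<n$, with $r_{2i}\approx_Xs$ and $r_{2i+1}$ stable. Put $j=r_{2n-1}$. By Lemma 1(1), each such $r_{2i}$ is $C$-bound and $X$-silent, and each $r_{2i+1}$ lies in $C$. Hence $w_r\leadsto_Xw_j$.

By Lemma 1(2), there are two cases.

- *Neither $s'$ nor $r'$ is $C$-bound.* Then $r'\neq j$, so $j\xrightarrow{t}r'$. Thus $t.\bar h_{s'}$ is a summand of $E_{w_s}$, and $t.\bar h_{r'}$ is a summand of $E_{w_j}$. By (2), $\vdash t.\theta_X(\bar h_{s'})=t.\theta_X(\bar h_{r'})$.
- *Both are $C$-bound.* Then $t.w^0_{s'}$ is a summand of $L_{w_s}$, and $t.w^0_{r'}$ is a summand of $L_{w_j}$, also when $r'=j$. By (4), $\vdash t.\theta_X(w^0_{s'})=t.\theta_X(w^0_{r'})$.

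The remaining summand $t.w_s^0$ of $L_{w_s}$ is strongly bisimilar to the summand $t.w_r^0$ of $L_{w_r}$.

Let $J$ consist of $w_r$ and the finitely many $w_j$ just chosen. Since $\psi_X(\sum t.P_i)\equiv\sum t.\theta_X(P_i)$, both premises of (Ct) follow by idempotence of $+$. This proves (3).

Statements (1) and (3) are exactly the hypotheses of Lemma 3 for $T$. Therefore
$$\vdash\langle y_P|T\rangle=\langle y_Q|T\rangle.\tag{5}$$

**Step 4: removing the inserted steps.** By (5), it suffices to prove $\vdash\tau_d\langle y_s|T\rangle=\tau.s$ for all $s\in G$.

Let $F$ consist of the equations $y_s=\tau.h_s$ and those of $K$, except that for stable $s$ we put
$$h_s=V_s+\tau.\big(V_s+t.\tau.\tau.(V_s+D_s)\big).$$
Then $\tau_d\langle y_s|T\rangle\equiv\langle y_s|F\rangle$, since we have only merged the two levels, hidden $d$, and unfolded $z_s$ and $w_s$. By (T), (Bt) and (Rec), we may replace the displayed equations by
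$$h_s=V_s+\tau.(V_s+D_s).\tag{6}$$

For stable $s$, introduce new variables with equations $v_s=V_s$ and $k_s=D_s$, and define the terms
$$H_s=v_s+\tau.(v_s+k_s),\qquad H'_s=v_s+k_s .$$
For unstable $s$, put $H_s=H'_s=h_s$. Up to $\equiv$, we may replace every occurrence of $h_s$ in a right-hand side by $H_s$ and every occurrence of $y_s$ by $\tau.H_s$. We then drop the equations for all $y_s$, and for $h_s$ with $s$ stable.

In the remaining equations, each replaced occurrence stood directly under a prefix. Laws (T) and (B) rewrite $\alpha.H_s$ and $\alpha.\tau.H_s$ to $\alpha.H'_s$. Call the resulting system $F'$. By (S), (Rec) and (B),
$$\vdash\langle y_s|F\rangle=\tau.H_s=\tau.H'_s,$$
where the variables on the right are interpreted in $F'$.

In $F'$, both $H'_s$ and $w_s$ have the transitions of $s$, with each target $s'$ replaced by $H'_{s'}$ or $w_{s'}$, except that time-outs of unstable states are missing. So $H'_s$ is strongly bisimilar to $s$ in the linear system for $G$ with those time-outs deleted. Law (L) and (Rec) restore them. Hence $\vdash H'_s=s$. ∎

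### 5.4 Proof of Theorem A

Soundness is Proposition 2. For completeness, let $P\cong Q$, so that $I(P)=I(Q)$. For each $X$,
$$\psi_X(P)\equiv\sum_{P\xrightarrow{\alpha}P',\ \alpha\ne t}\alpha.P'+\sum_{P\xrightarrow{t}P'}t.\theta_X(P'),$$
where the second sum is present only if $P$ idles in $X$. The same holds for $Q$. By (F2) and Proposition 5, each summand on either side is provably equal to a summand on the other. Hence $\vdash\psi_X(P)=\psi_X(Q)$ for all $X$, and (RAA) gives $\vdash P=Q$.

If $A$ and the state spaces are finite, every system constructed above is finite and every rule is used with finitely many premises. So the derivation is finite. ∎

In particular, every valid equation about a finite-state protocol, after any abstraction, has a finite algebraic proof. This removes the obstacle to verifying Peterson's protocol described in [1].

## 6. Proof of Theorem B

### 6.1 Concrete time-outs

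The concrete equivalence replaces the path in 2d by $Q\Rightarrow Q_1\xrightarrow{t}Q_2$ with $R(P',X,Q_2)$. Facts (F1)–(F6) remain true, except for soundness of (Bt). Moreover, (RSP) is sound with t admitted as a guard [1, Appendix B; 2].

For the calculus, drop (Bt) and (Ct), and use this stronger (RSP). The soundness proof for (Cτ) is unchanged, as are Lemmas 3 and 4.

In Proposition 5, omit the $w$-equations. For stable $s$ use instead
$$h_s=V_s+\tau.z_s,\qquad z_s=V_s+\sum_{s\xrightarrow{t}s'}t.\langle h_{s'}|K\rangle .$$
Substituting the $z$-equations into the $y$-equations shows that $T$ is well-guarded in the new sense.

Take $O_s=\rho(z_s)$. It depends only on the class of $s$, and is strongly bisimilar to $\bar V_s$ plus some time-outs. So Step 2 proves (1) and (2) as before.

For equivalent stable $s,r$ idling in $X$, the new clause 2d matches their time-outs directly. Hence (2) and (RAA) give $\vdash T_{z_s}[\rho]=T_{z_r}[\rho]$, and Lemma 3 gives (5).

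Merging the two levels now gives the equations (6) directly, with $D_s=\sum_{s\xrightarrow{t}s'}t.h_{s'}$. The rest of Step 4 and Section 5.4 apply unchanged. ∎

### 6.2 Rooted branching bisimilarity

Remove t and the environment operators from the language. Use (S), (B), (Rec), (RSP), (Cτ), and Koomen's fairness law [11] in the form
$$\text{(K)}\qquad\alpha.\Delta(y)=\alpha.y,\qquad\text{where }\Delta(y)=\langle z\mid z=\tau.z+y\rangle .$$
Law (K) may also be used in (Rec). Apart from (Cτ), these are the standard sound principles [8, 10, 17]. Rule (Cτ) is sound by Proposition 2, since without time-outs $\cong$ implies rooted branching bisimilarity.

Let $s^\Delta$ be $s$ with a τ-loop added at every reachable state. Applying (K) and (Rec) to all summands of the linear system for $s$, and (K) once at the root, gives $s\doteq s^\Delta$.

If $P$ and $Q$ are branching bisimilar, so are $P^\Delta$ and $Q^\Delta$. These have no stable states, so clauses 2c–2e are vacuous and $P^\Delta\approx Q^\Delta$. Without stable states and time-outs, the proof of Proposition 5 needs only (1), Lemma 3 and the removal of τ-prefixes. It therefore stays within the present calculus, and
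$$P\doteq P^\Delta\doteq Q^\Delta\doteq Q .$$
For rooted branching bisimilar processes, match the summands of their head normal forms. ∎

### 6.3 Observation congruence

Add Milner's sound laws [6, 17] to the calculus of Section 6.2, also for use in (Rec):
$$\tau.x=\tau.x+x,\qquad\alpha.(x+\tau.y)=\alpha.(x+\tau.y)+\alpha.y .$$
By induction on the path, they give the usual absorption property: if the prefixes of a term $E$ form a path $E\Rightarrow\xrightarrow{\alpha}\Rightarrow E'$, then $E=E+\alpha.E'$.

Let $P$ and $Q$ be weakly bisimilar. Call $(\alpha,s')$ a *weak move* of $s$ if $s\Rightarrow\xrightarrow{(\alpha)}\Rightarrow s'$. A state may have infinitely many weak moves, so we spread them along an infinite τ-path. Define terms $U_s^k$ and a system $S$ by
$$U_s^0=x_{s,0},\qquad U_s^{k+1}=\tau.x_{s,0}+\sum_{s\xrightarrow{\alpha}s'}\alpha.U_{s'}^k,\qquad S:\ \ x_{s,n}=\tau.x_{s,n+1}+U_s^{n+1}.$$
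Give $x_{s,n}$ and $U_s^k$ the label $s$. Every state labelled $s$ is strongly bisimilar to $s^\Delta$.

Form $S'$ by adding to the equation for $x_{s,n}$ a summand $\alpha.x_{s',0}$ for each weak move $(\alpha,s')$ of $s$ realised by a path of length at most $n$. There are finitely many of these. For each of them $U_s^{n+1}\Rightarrow\xrightarrow{\alpha}\Rightarrow x_{s',0}$. So absorption and (Rec) give $\vdash\langle x_{s,0}|S\rangle=\langle x_{s,0}|S'\rangle$, and hence $s\doteq\langle x_{s,0}|S'\rangle$.

In $S'$, relate two states if their labels are weakly bisimilar. We check that this is a branching bisimulation. A step from a state labelled $s$ corresponds to a weak move $(\alpha,s')$ of $s$. A weakly bisimilar $r$ has a matching weak move $(\alpha,r')$. Any state labelled $r$ has a τ-path, through states labelled $r$, to $x_{r,n}$ for all large $n$. For large $n$ that state has the step $\xrightarrow{\alpha}x_{r',0}$.

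By Section 6.2, $\langle x_{P,0}|S'\rangle\doteq\langle x_{Q,0}|S'\rangle$. Thus weak bisimilarity implies $P\doteq Q$.

Finally, let $P$ and $Q$ be observation congruent. Each $P\xrightarrow{\alpha}P'$ is matched by some $Q\Rightarrow\xrightarrow{\alpha}\Rightarrow Q'$ with $P'$ weakly bisimilar to $Q'$. Then $\vdash Q=Q+\alpha.Q'=Q+\alpha.P'$. Hence $\vdash Q=Q+P$, and symmetrically $\vdash P=P+Q$. ∎

## 7. Why refining guardedness does not suffice

It is observed in [1] that the equation $x=t.(a.0+\tau.x)+t.a.0$ has several solutions. Let $P_0$ be its default solution, and let $b\neq a$ be an action. We show that no reformulation as a linear system avoids the problem.

**Proposition 6.** If $S$ is linear and $\langle x|S\rangle\approx P_0$ for some $x$, then $S$ has two inequivalent solutions modulo $\cong$.

*Proof.* Identify variables with their default values. Let $C=[P_0]$, and let $M$ be the set of stable variables in $C$. It is nonempty by (F4). Put $Z=a.0+t.b.0$, and form $S'$ by adding $t.Z$ to the equation of each variable in $M$. Let $\nu(y)=\langle y|S'\rangle$ and $\rho(y)=S_y[\nu]$.

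Passing from $S$ to $S'$ preserves $\approx$ and $\approx_X$ among the variables and the states $a.0$ and $0$. Old steps are matched as before. New steps are matched because any variable related to a member of $M$ has a τ-path into $M$.

We claim that $\rho(y)\approx\nu(y)$. Their transitions differ only for $y\in M$, where $\rho(y)$ must match $\nu(y)\xrightarrow{t}Z$ in each environment $X$.

- *Case $a\in X$.* Then $Z\approx_Xa.0$. The variable $y$ matches $P_0\xrightarrow{t}a.0$ by a path, which is nonempty because $a.0\not\approx_XP_0$. The same path is available from $\rho(y)$.
- *Case $a\notin X$.* In the environment $X'=X\cup\{a\}$, the variable $y$ matches $P_0\xrightarrow{t}a.0+\tau.P_0$ by a nonempty path. The target $q$ of its first step is $\approx_{X'}$-equivalent to $P_0$ or to $a.0+\tau.P_0$. So $q$ is $X$-silent, and it is $C$-bound by Lemma 1(2). By Lemma 1(1), $q\approx_Xy$. The required path is $\rho(y)\xrightarrow{t}\nu(q)\Rightarrow\nu(j)\xrightarrow{t}Z$ for some $j\in M$.

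Since $S$ is linear, it follows that $S_y[\rho]\cong S_y[\nu]=\rho(y)$. So ρ is a solution. For $y\in M$, the process $\nu(y)$ can time out twice in the empty environment and then offer $b$, which $P_0$ never does. Hence $\rho(y)\not\approx\langle y|S\rangle$. ∎

## 8. Proof of Theorem C

Strong reactive bisimilarity [3] is obtained from the definition in Section 2 by matching each step with a single step of the same label, and taking $Q_0=Q$ in 2c. All relations in Theorem C lie between it and $\approx$.

**Upper bound.** Let $E$ be a symmetric relation on the $N$ states. Let $E_X$ be the largest symmetric relation satisfying clauses 2a–2e for this $X$, with pairs read from $E$. It is monotone in $E$. It can be computed in polynomial time by repeatedly deleting violations, since each clause is a reachability test.

A *refinement at $X$* deletes from $E$, in both orders, the pairs that violate 1a or lie outside $E_X$. Start from the total relation. By monotonicity, refinements never delete a pair of $\approx$. When no refinement deletes anything, $E$ and the $E_X$ form a bisimulation, so $E$ equals $\approx$.

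At most $N^2$ refinements delete something. Trying all $X$ in each round gives the time bound. A list of at most $N^2$ sets $X$ certifies inequivalence, so the problem is in coNP. For a rooted relation, the certificate also names an initial step and an environment violating (F2) with respect to $E$ and $E_X$. The same argument applies to the strong and concrete clauses.

**Lower bound.** Let φ be a formula in disjunctive normal form over $a_1,\dots,a_n$, with $n\geq1$. Regard each disjunct $D$ as a set of literals. Put $A=\{a_1,\dots,a_n,b\}$, and read $X$ as the assignment making $a_i$ true iff $a_i\in X$. Define
$$H=\sum_i\tau.a_i.0,\qquad
H_D=\sum_{a_i\in D}\tau.(a_i.0+t.b.0)+\sum_{a_i\notin D}\tau.a_i.0+\sum_{\neg a_i\in D}a_i.b.0,$$
$$Q=\sum_Dt.H_D,\qquad P=Q+t.H .$$

Suppose $X$ satisfies $D$. Then the summands $a_i.b.0$ of the unstable state $H_D$ are blocked, and its time-outs $t.b.0$ are pre-empted. So $H_D$ and $H$ are strongly reactive bisimilar in the environment $X$. Consequently, if φ is a tautology, then $P$ and $Q$ are strongly reactive bisimilar.

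Suppose $X$ falsifies $D$. Then $H_D$ either has an allowed step to $b.0$, or a τ-step to a state $a_i.0+t.b.0$ that idles in $X$. In either case, $H_D\approx_XH$ would force $b.0$ to be $\approx$-equivalent to a state reachable from $H$. No such state performs $b$, so $H_D\not\approx_XH$.

Now let $X$ falsify φ, and suppose $P\approx Q$. Consider a path from $Q$ matching $P\xrightarrow{t}H$ in $X$. By (F4)–(F6), its idle states $Q_{2i+1}$ have no visible initial actions. Among the stable states reachable from $Q$ by τ- and t-steps, only $Q$ has this property. So $H\approx_XQ$, or $H\approx_XH_D$ for some $D$. The first contradicts Lemma 1(1), since $H\Rightarrow a_1.0\not\approx Q$. The second was just excluded.

Thus every relation between strong reactive bisimilarity and $\approx$ relates $P$ and $Q$ exactly when φ is a tautology. This proves coNP-hardness, already for acyclic systems of depth four.

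The reduction has $|A|=n+1$. An algorithm running in time $(2-\varepsilon)^{|A|}\cdot\mathrm{poly}$ would therefore decide CNF satisfiability in time $(2-\varepsilon)^n\cdot\mathrm{poly}$, contradicting the Strong Exponential Time Hypothesis. ∎
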